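\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\rank}{\mathrm{rank}}

\begin{document}
\title{A short proof of the main theorem on twisted Gabidulin codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sheekey's theorem that the twisted Gabidulin codes are maximum rank distance (MRD) codes, together with his results on their automorphism groups, their equivalence classes, and their inequivalence to the generalised Gabidulin codes. The MRD property comes from multiplying the roots of one polynomial. The equivalences come from the observation that a linearized polynomial and its inverse cannot both be short, unless they are monomials. We also settle the case of $4\times 4$ matrices, where the original statement needs a correction.
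\end{abstract}

\section{Preliminaries}

\subsection{Rank metric codes}

Give $M_n(\Fq)$ the distance $\rank(X-Y)$. Delsarte \cite{Delsarte} showed that a subset with minimum distance at least $n-k+1$ has at most $q^{nk}$ elements. A subset attaining this bound is an {\it MRD-code}.

Let $q=p^e$ with $p$ prime, let $\LL=\mathbb{F}_{q^n}$, and let $N$ be the norm from $\LL$ to $\Fq$. Write $\sigma$ for the map $x\mapsto x^q$, and identify $a\in\LL$ with the map $x\mapsto ax$. Products of maps are compositions, so $\sigma a=a^q\sigma$. Every $\Fq$-linear map of $\LL$ has a unique expression as a {\it linearized polynomial}
\[
f=f_0+f_1\sigma+\cdots+f_{n-1}\sigma^{n-1},\qquad f_i\in\LL .
\]
We identify the algebra $L_n$ of these maps with $M_n(\Fq)$. Subscripts and exponents of $\sigma$ are read modulo $n$.

\subsection{Equivalence}

As in \cite{Sheekey}, an {\it equivalence} is a map $X\mapsto AX^\rho B$, with $A,B$ invertible and $\rho$ an automorphism of $\Fq$. Let $\phi$ be the map $x\mapsto x^p$ of $\LL$. Up to invertible linear factors, $\rho$ acts as conjugation by a power of $\phi$. Thus an equivalence is given by a pair $(\phi^iA,B\phi^{-i})$, with $A,B\in L_n$ invertible, acting by $f\mapsto \phi^iAfB\phi^{-i}$. The pairs fixing a code form its {\it automorphism group}.

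We call a pair {\it linear} if it is $(A,B)$ with $A,B\in L_n$, and {\it standard} if it is
\[
(\alpha\phi^i,\beta\phi^{-i})=(\alpha x^{p^i},\beta x^{p^{-i}}),\qquad \alpha,\beta\in\LL^\times .
\]
The standard pairs form a group, which contains all the pairs $(a\sigma^r,b\sigma^{-r})$ with $a,b\in\LL^\times$. Every equivalence is a linear one followed by a standard one.

\subsection{Known results and proofs}

Let $1\le k\le n-1$, and let $s$ be coprime to $n$. The {\it generalised Gabidulin codes} \cite{Delsarte,Gabidulin,KsGa} and the {\it twisted Gabidulin codes} \cite{Sheekey} are
\[
\G_{k,s}=\LL+\LL\sigma^s+\cdots+\LL\sigma^{(k-1)s},\qquad
\HH_k(\eta,h)=\{f_0+f_1\sigma+\cdots+f_k\sigma^k: f_i\in\LL,\ f_k=\eta f_0^{q^h}\},
\]
where $\eta\in\LL$ and $h$ is read modulo $n$. We put $\G_k=\G_{k,1}$.

Sheekey's main result has two parts. Theorem 5 of \cite{Sheekey} says that $\HH_k(\eta,h)$ is an MRD-code when $N(\eta)\ne(-1)^{nk}$. Theorem 7 of \cite{Sheekey} gives the automorphism groups and equivalence classes for $2\le k\le n-2$, and shows that the codes are new. We prove both parts, in Theorems \ref{thm:mrd}--\ref{thm:four}, using only the facts recalled above.

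The first part rests on a norm identity of Gow and Quinlan \cite{GoQu}, which for prime $q$ goes back to Ore \cite{Ore}. It is proved in \cite{Sheekey} with a Moore determinant, and it also follows from the companion matrix criteria of \cite{CMPZ,McSh}. Here it is read off from the classical substitution $f(x)=xP(x^{q-1})$, for which see \cite{McSh}.

The second part is where most of the work lies. The proof in \cite{Sheekey} classifies the Gabidulin subcodes of a Gabidulin code, shows that a twisted code has a unique such subcode of codimension $n$, and applies the automorphism group of that subcode. It needs Delsarte duality for $k=2$, and the theory of twisted fields \cite{BJJ} for $k=1$ and $k=n-1$.

The closest work to ours is by Lunardon, Trombetti and Zhou \cite{LTZ}, who also compare codes built from different powers of $\sigma$. They introduced the method of supports, and Lemma \ref{lem:support} below is essentially their Lemma 4.5. They go on to use the twisted terms $a+\eta a^{q^h}\sigma^k$, duality, and a division into cases according to $k$. Oliveira \cite{Oliveira} treats a wider family by listing the possible supports of $A$ and $B$ and then computing the image of the twisted terms. For a related family, Trombetti and Zhou \cite{TZ} first compute the nuclei and their normalisers.

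Our simplification is to apply the support lemma to the inverse equivalence as well, and then to multiply $A$ by $A^{-1}$. For $n\ge5$ this shows at once that $A$ and $B$ are monomials. There is no division into cases and no duality, and the twist is never used.

Two boundary cases of \cite[Theorem 7]{Sheekey} are false as printed, and we prove the corrected statements. For $k=n-1$, the values of $h$ that give a Gabidulin code are $0$ and $n-1$, rather than $0$ and $1$. For $(n,k)=(4,2)$ and $h$ even, there are additional equivalences (Section \ref{sec:four}).

\section{Linearized polynomials, and their supports}

The {\it support} of $f\in L_n$ is the set of residues $i$ with $f_i\neq0$, and the support of a subset of $L_n$ is the union of the supports of its elements. Write $[a,b]$ for the set of residues of $a,a+1,\ldots,b$. The {\it width} $w(f)$ of a nonzero $f$ is the least $w$ such that the support of $f$ lies in some $[r,r+w]$. The elements of width $0$ are the {\it monomials}.

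From now on $A$ and $B$ denote invertible elements of $L_n$, with supports $S$ and $T$.

\begin{lemma}\label{lem:support}
The support of $A\,\LL\sigma^iB$ is $S+T+i$.
\end{lemma}

\begin{proof}
The coefficient of $\sigma^m$ in $A\,a\sigma^iB$ is
\[
\sum_{r=0}^{n-1} A_rB_{m-i-r}^{q^{r+i}}\,a^{q^r}.
\]
This is a linearized polynomial in $a$, so it vanishes for all $a$ exactly when $A_rB_{m-i-r}=0$ for all $r$.
\end{proof}

A standard pair acts by
\begin{equation}\label{eq:action}
\sum_m f_m\sigma^m\longmapsto\sum_m\alpha\,(f_m\beta^{q^m})^{p^i}\sigma^m ,
\end{equation}
and so it fixes every $\G_{k,s}$. Lemma \ref{lem:support} already gives the converse, which is \cite[Theorem 4]{Sheekey} when $s=1$.

\begin{theorem}
For $1\le k\le n-1$, the automorphism group of $\G_{k,s}$ is the group of standard pairs.
\end{theorem}

\begin{proof}
It suffices to consider a linear automorphism $(A,B)$. By Lemma \ref{lem:support}, each element of $S+T$ translates $I=\{0,s,\ldots,(k-1)s\}$ onto itself. But $0$ is the only $x\in I$ with $x-s\notin I$. Hence $S+T=\{0\}$, and $(A,B)$ is standard.
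\end{proof}

For the twisted codes we need one further observation.

\begin{lemma}\label{lem:width}
If $w(A)+w(A^{-1})<n$, then $A$ is a monomial.
\end{lemma}

\begin{proof}
Let the supports of $A$ and $A^{-1}$ lie in $[r,r+w]$ and $[r',r'+w']$, with $w,w'$ minimal, so that the coefficients at all four endpoints are nonzero. Expand $AA^{-1}$. The exponents $r+r',\ldots,r+r'+w+w'$ are distinct modulo $n$, so the first and the last each receive exactly one term, and that term is nonzero. Since $AA^{-1}=1$, they coincide, and $w=w'=0$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $2\le k\le n-2$. Suppose that $A\C B=\C'$, where each of $\C,\C'$ contains $\LL\sigma+\cdots+\LL\sigma^{k-1}$ and has support inside $[0,k]$. Then $S+T\subseteq\{-1,0,1\}$, and $A,B,A^{-1},B^{-1}$ have width at most $2$. If $n\ge5$, then $A$ and $B$ are monomials.
\end{theorem}

\begin{proof}
Let $d\in S+T$. Lemma \ref{lem:support} gives $[d+1,d+k-1]\subseteq[0,k]$. As $[0,k]$ omits the residue $k+1$, the smaller interval cannot wrap around, and so $d\in\{-1,0,1\}$. Hence $A$ and $B$ have width at most $2$. So do $A^{-1}$ and $B^{-1}$, because $A^{-1}\C'B^{-1}=\C$. If $n\geq5$, then Lemma \ref{lem:width} applies to $A$ and to $B$.
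\end{proof}

\begin{remark}
Nothing is assumed about the coefficients of $1$ and $\sigma^k$ in the two codes. The proof also works unchanged when $\sigma$ generates the Galois group of an arbitrary cyclic extension of degree $n$, since its powers are then linearly independent by Dedekind's lemma. In particular Theorem \ref{thm:rigid} applies to the families in \cite{Oliveira,TZ}, for a fixed choice of $\sigma$.
\end{remark}

\section{The twisted Gabidulin codes}

\begin{theorem}\label{thm:mrd}
Let $1\le k\le n-1$ and $N(\eta)\ne(-1)^{nk}$. Then $\HH_k(\eta,h)$ is an $\Fq$-linear MRD-code of dimension $nk$ and minimum distance $n-k+1$.
\end{theorem}

\begin{proof}
The code is an $\Fq$-space of dimension $nk$, so we must show that no nonzero element $f$ has a kernel of dimension $k$ or more. Suppose that one does. Write $f(x)=xP(x^{q-1})$, where
\[
P(y)=f_0+f_1y+f_2y^{1+q}+\cdots+f_ky^{d},\qquad d=\frac{q^k-1}{q-1}.
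\]
The map $x\mapsto x^{q-1}$ is $(q-1)$-to-one on $\LL^\times$ and takes values of norm $1$. Hence $P$ has $d$ distinct roots of norm $1$. Therefore $f_k\neq0$, and the product of these roots is $(-1)^df_0/f_k$. Taking norms gives $N(\eta)=N(f_k/f_0)=(-1)^{nd}$. This is a contradiction, since $(-1)^d=(-1)^k$ in $\Fq$.
\end{proof}

By \eqref{eq:action}, the standard pair $(\alpha\phi^i,\beta\phi^{-i})$ maps $\HH_k(\eta,h)$ onto $\HH_k(\nu,h)$, where
\begin{equation}\label{eq:nu}
\nu=\alpha^{1-q^h}\bigl(\beta^{q^k-q^h}\bigr)^{p^i}\eta^{p^i}.
\end{equation}
For $\eta\ne0$, the code $\HH_k(\eta,h)$ determines the map $a\mapsto\eta a^{q^h}$, and hence both $\eta$ and $h$.

\begin{theorem}\label{thm:equiv}
Let $n\ge5$, $2\le k\le n-2$ and $\eta\ne0$. Every equivalence from $\HH_k(\eta,h)$ to $\HH_k(\nu,j)$ is standard. Consequently these codes are equivalent if and only if $j=h$ and \eqref{eq:nu} holds for some $\alpha,\beta\in\LL^\times$ and some $i$. The automorphism group of $\HH_k(\eta,h)$ is
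\[
\bigl\{(\alpha x^{p^i},\beta x^{p^{-i}}):\alpha,\beta\in\LL^\times,\ 0\le i<ne,\ \alpha^{1-q^h}(\beta^{q^k-q^h})^{p^i}\eta^{p^i}=\eta\bigr\}.
\]
\end{theorem}

\begin{proof}
Standard pairs permute the twisted codes, so we may assume that the equivalence is linear. By Theorem \ref{thm:rigid} it is $(a\sigma^r,b\sigma^t)$. The support of $\HH_k(\eta,h)$ is $[0,k]$, so $[0,k]+r+t\subseteq[0,k]$. This forces $r+t=0$, and the pair is standard. The rest follows from \eqref{eq:nu}.
\end{proof}

We now compare the twisted codes with all the generalised Gabidulin codes. We use the left and right stabilisers of a code, which are the idealisers of \cite{LiNe}.

\begin{theorem}\label{thm:new}
Let $1\le k\le n-1$, $\eta\neq0$ and $N(\eta)\ne(-1)^{nk}$. Then $\HH=\HH_k(\eta,h)$ is equivalent to $\G=\G_{k,s}$ if and only if $k\in\{1,n-1\}$ and $h\in\{0,k\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:nu},
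\begin{equation}\label{eq:sides}
\LL\HH=\HH\iff h=0,\qquad\qquad \HH\LL=\HH\iff h=k .
\end{equation}
Suppose that the codes are equivalent. Standard pairs fix $\G$, so we may write $A\HH B=\G$. Since $\LL\G=\G=\G\LL$, the code $\HH$ is closed under left multiplication by $A^{-1}\LL A$ and right multiplication by $B\LL B^{-1}$. Thus $h=0$ if $A$ normalises $\LL$, and $h=k$ if $B$ normalises $\LL$. Note that monomials normalise $\LL$.

Let $2\le k\le n-2$. We show that both $A$ and $B$ normalise $\LL$, which gives the contradiction $0=h=k$. If $n\ge5$, then for $a\in\LL^\times$ the automorphisms $(A^{-1}aA,1)$ and $(1,BaB^{-1})$ of $\HH$ are standard by Theorem \ref{thm:equiv}, so their entries lie in $\LL$. If $n=4$, then $\G$ is $\G_2$ or $\G_2\sigma^{-1}$, and we may assume that it is $\G_2$. Lemma \ref{lem:support} gives $S+T+1\subseteq\{0,1\}$, so $A$ and $B$ have width at most $1$. They are then monomials, by Theorem \ref{thm:rigid} and Lemma \ref{lem:width}.

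Let $k\in\{1,n-1\}$. If $n=2$ then $h\in\{0,k\}$ automatically, so let $n\ge3$. If $k=n-1$, then $\G$ omits just one power of $\sigma$, and after a shift we may take $\G=\{f:f_0=0\}$. Lemma \ref{lem:support}, for $1\le i\le n-2$, gives $S+T\subseteq\{0,1\}$. If $k=1$, then $\HH=A^{-1}\LL B^{-1}$, and the same inclusion holds for the supports of $A^{-1}$ and $B^{-1}$. As $n\ge3$, one of the two supports is a single residue. Hence $A$ or $B$ is a monomial, and $h\in\{0,k\}$.

Conversely, $\HH_1(\eta,0)=\LL(1+\eta\sigma)$ and $\HH_1(\eta,1)=(1+\eta\sigma)\LL$, where $1+\eta\sigma$ is invertible by Theorem \ref{thm:mrd}. For $k=n-1$ we have $N(\eta)\ne1$, so $\eta-\sigma$ and $\eta^q-\sigma$ are invertible. The codes $\HH_{n-1}(\eta,0)(\eta-\sigma)$ and $(\eta^q-\sigma)\HH_{n-1}(\eta,n-1)$ lie in $\{f:f_0=0\}$, and equal it by dimension.
\end{proof}

\section{The case of $4\times4$ matrices}\label{sec:four}

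In the range $2\le k\le n-2$, Theorem \ref{thm:equiv} omits only $(n,k)=(4,2)$. As noted in \cite{LTZ}, the argument of \cite{Sheekey} does not reach this case. Here Lemma \ref{lem:width} is sharp, since $u=1+\eta\sigma^2$ and $v=1-\eta\sigma^2$ satisfy $uv=vu=1-\eta^{1+q^2}$. This produces an extra equivalence.

\begin{theorem}\label{thm:four}
Let $n=4$, and let $\eta,\nu\in\LL^\times$ have norms different from $1$. Then $v$ is invertible, and
\begin{equation}\label{eq:extra}
\HH_2(\eta,0)\,v\sigma=\HH_2(-\eta^{-q},0),\qquad \sigma v\,\HH_2(\eta,2)=\HH_2(-\eta^{-q^3},2).
\end{equation}
If an equivalence from $\HH=\HH_2(\eta,h)$ to $\HH'=\HH_2(\nu,j)$ is not standard, then $h\in\{0,2\}$, and it is the corresponding map in \eqref{eq:extra} followed by a standard one.
\end{theorem}

\begin{proof}
We have $\eta^{1+q^2}\ne1$ because $N(\eta)\neq1$, so $v$ is invertible. The identities \eqref{eq:extra} follow from $\HH_2(\eta,0)=\LL u+\LL\sigma$, $\HH_2(\eta,2)=u\LL+\sigma\LL$ and $\sigma v\sigma=\sigma^2-\eta^q$.

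Take a non-standard equivalence. We may follow it by any standard one, so assume that it is linear, say $(A,B)$. As in the proof of Theorem \ref{thm:equiv}, $A$ and $B$ are not both monomials. By Theorem \ref{thm:rigid} we have $2\notin S+T$. By Lemma \ref{lem:width}, if $A$ or $B$ is not a monomial then it has width $2$, so its support contains two residues differing by $2$.

Suppose that neither is a monomial. After applying some $(\sigma^{-r},\sigma^r)$, we have $S=\{0,2\}$ and $T=\{1,3\}$. For $f=A\,a\sigma B$, the relation $f_2=\nu f_0^{q^j}$ reads
\[
A_0B_1^qa+A_2B_3^{q^3}a^{q^2}=\nu\bigl(A_0B_3^qa+A_2B_1^{q^3}a^{q^2}\bigr)^{q^j}\qquad\text{for all }a\in\LL .
\]
So either $j=0$, $B_1^q=\nu B_3^q$ and $B_3^{q^3}=\nu B_1^{q^3}$, or $j=2$, $A_0=\nu A_2^{q^2}$ and $A_2=\nu A_0^{q^2}$. Both give $\nu^{1+q^2}=1$, contrary to $N(\nu)\ne1$.

Suppose that $A$ is a monomial. We may assume that $A=1$, so $B_2=0$ and $B_1B_3\ne0$. From $\LL\sigma B\subseteq\HH'$ we get $j=0$ and $B_1^q=\nu B_3^q$. Then $\HH=\HH'B^{-1}$ has $h=0$, by \eqref{eq:sides}. From $uB\in\HH'$ we get $B_3=-\eta B_1^{q^2}$ and $\eta B_0^{q^2}=\nu B_0$. If $B_0\ne0$, these three equations give $\eta^{1+q}=-(B_1^q/B_0)^{1-q^2}$, and raising to the power $1+q^2$ gives $N(\eta)=1$. Hence $B_0=0$ and $B=v\sigma B_1^{q^3}$, as required.

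Suppose that $B$ is a monomial. We may assume that $B=1$, so $A_2=0$ and $A_1A_3\neq0$. From $A\,\LL\sigma\subseteq\HH'$ we get $j=2$ and $A_1=\nu A_3^{q^2}$, and then $h=2$ by \eqref{eq:sides}. From $Au\in\HH'$ we get $A_3=-\eta^qA_1$ and $\eta A_0=\nu A_0^{q^2}$. If $A_0\ne0$, then $\eta^{1+q^3}=-(A_1/A_0)^{1-q^2}$, and again $N(\eta)=1$. Hence $A_0=0$ and $A=A_1\sigma v$.
\end{proof}

\begin{remark}
For $n=4$ and $h$ odd, the conclusions of Theorem \ref{thm:equiv} therefore hold unchanged. For $h$ even they do not. Take $q=5$ and $N(\eta)=2$. Standard pairs preserve $N(\eta)$ when $q$ is prime, whereas \eqref{eq:extra} changes it to $3$. This case must be excepted from \cite[Theorem 7]{Sheekey}, and also from Theorem 4.4 in the arXiv version of \cite{LTZ}.
\end{remark}

\begin{remark}
The $(q^2-1)$-th powers in $\mathbb{F}_{q^4}^\times$ are the solutions of $x^{1+q^2}=1$. So for $h$ even, \eqref{eq:nu} and Theorem \ref{thm:four} show that $\HH_2(\eta,h)$ and $\HH_2(\nu,j)$ are equivalent if and only if $j=h$ and $\nu^{1+q^2}=\eta^{\pm p^i(1+q^2)}$ for some $i$. For $h=0$ this criterion is due to Csajb\'ok and Zanella \cite[Theorem 4.5]{CsZa}, who state it for scattered linear sets.
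\end{remark}

\end{document}
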